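\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathbf{a}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\title[Calder\'on--Zygmund estimates on moving domains]{Sharp global Calder\'on--Zygmund estimates for nonlinear parabolic equations on moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy--Dirichlet problem for
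$$
u_t-\di\A(x,t,Du)=\di(|F|^{p-2}F)
$$
in a noncylindrical domain whose time slices are Reifenberg flat and move with H\"older exponent $\beta$. The nonlinearity is of $p$-Laplacian type with $p>\frac{2n}{n+2}$, measurable in $t$ and of small mean oscillation in $x$. For every $q>p$ we determine the threshold $\beta_*(p,q)$ for the global implication $F\in L^q\Rightarrow Du\in L^q$. The implication holds if $\beta>\beta_*$, also for $p$-Laplace systems. It fails if $\beta<\beta_*$, even when the slices are translates of one smooth convex domain. For $p\ge2$ the threshold is $q/(2q+p-2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and $T>0$, and let $\Om_t$, $0\le t\le T$, be nonempty open subsets of a fixed ball $B_{R_1}\subset\R^n$. For $\frac{2n}{n+2}<p<\infty$ we study the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_t-\di\A(x,t,Du)=\di(|F|^{p-2}F)&&\text{in }E=\{(x,t):0<t<T,\ x\in\Om_t\},\\
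&u(\cdot,t)=0&&\text{on }\partial\Om_t,\ 0<t<T,\\
&u(\cdot,0)=0&&\text{in }\Om_0.
\end{aligned}\right.
\end{equation}
Here $u$ has values in $\R^N$, $Du$ is its spatial gradient, and $F\in L^p(E,\R^{Nn})$.

The nonlinearity $\A:\R^n\times\R\times\R^{Nn}\to\R^{Nn}$ is measurable in $(x,t)$, continuous in $\xi$, and of class $C^1$ in $\xi\ne0$. For some $\Lambda\ge1$ it satisfies
\begin{equation}\label{struct}
|\A(x,t,\xi)|+|\xi||D_\xi\A(x,t,\xi)|\le\Lambda|\xi|^{p-1},\qquad
\langle D_\xi\A(x,t,\xi)\eta,\eta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\eta|^2 .
\end{equation}
For systems we assume in addition that
\begin{equation}\label{uhl}
\A(x,t,\xi)=b(x,t)|\xi|^{p-2}\xi\quad\text{with a scalar function }b,\qquad\text{if }N>1 .
\end{equation}

The motion of the domain is measured by $d(x,t)=\dist(x,\R^n\setminus\Om_t)$. We assume that, for some $L>0$ and $\beta\in(0,1]$,
\begin{equation}\label{motion}
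|d(x,t)-d(x,s)|\le L|t-s|^\beta\qquad\text{for all }x\in\R^n,\ s,t\in[0,T].
\end{equation}
Equivalently, the complements of the slices form a $\beta$-H\"older curve in the Hausdorff distance. We put $\Om_t=\Om_0$ for $t<0$ and $\Om_t=\Om_T$ for $t>T$. Then $\E=\{(x,t)\in\R^{n+1}:x\in\Om_t\}$ is open. We extend $F$ by zero outside $E$.

Let $V$ be the space of all maps in $L^\infty(-\infty,T;L^2(\R^n))\cap L^p(-\infty,T;W^{1,p}(\R^n))$ which vanish a.e.\ outside $E$. A \emph{weak solution} of \eqref{P} is a map $u\in V$ such that
$$
\int u\cdot\varphi_t\,dz=\int\langle\A(x,t,Du)+|F|^{p-2}F,D\varphi\rangle\,dz\qquad\text{for all }\varphi\in C_c^\infty(\E\cap\{t<T\}).
$$
The test functions need not vanish at $t=0$, which expresses the initial condition.

Formally, testing with $u$ gives $\|Du\|_{L^p(E)}\le C\|F\|_{L^p(E)}$ however the domain moves. We ask which motions allow the Calder\'on--Zygmund property
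\begin{equation}\label{CZ}
F\in L^q(E)\quad\Longrightarrow\quad Du\in L^q(E)
\end{equation}
for a prescribed $q>p$. The closest earlier results are the following.

\begin{enumerate}[(a)]
\item In the interior, Kinnunen and Lewis \cite{KL} proved higher integrability of the gradient. Acerbi and Mingione \cite{AM} proved the local form of \eqref{CZ} for all $q>p$. See \cite{N} for more general equations.

\item For cylinders $\Om\times(0,T)$, the global property \eqref{CZ} is due to Byun, Ok and Ryu \cite{BOR} for equations on Reifenberg flat domains. Systems were treated by B\"ogelein \cite{Bo} and by Bul\'i\v cek, Byun, Kaplick\'y, Oh and Schwarzacher \cite{BBKOS}. Bui and Duong \cite{BD} obtained Lorentz estimates for nonlinearities which are only measurable in time.

\item For linear equations, Byun and Wang \cite{BW} proved \eqref{CZ} in time dependent domains which are Reifenberg flat in the parabolic metric. In terms of \eqref{motion}, this corresponds to $\beta=\frac12$ with small $L$.

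\item For problems with $p$-growth in noncylindrical domains, existence and uniqueness were studied by B\"ogelein, Duzaar, Scheven and Singer \cite{BDSS}. Moring, Sch\"atzler and Scheven \cite{MSS} recently proved \eqref{CZ} for $q$ sufficiently close to $p$. They allow measurable coefficients, nonzero boundary data and slices with uniformly $p$-fat complements. They assume
$$
p>\frac{2(n+1)}{n+2},\qquad\beta>\max\Big\{\frac12,\frac2{p(n+2)-2n}\Big\},
$$
and a Sobolev condition on the speed at which the domain grows. They also ask for the optimal condition in time under which such higher integrability holds.
\end{enumerate}

To our knowledge, \eqref{CZ} has not been proved for arbitrary $q$ in moving domains when $p\ne2$. We prove it here and find, for each $q$, the optimal H\"older exponent of the motion. In the space variables we make the usual assumptions. For a ball $B\subset\R^n$ let
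$$
\overline\A_B(t,\xi)=\fint_B\A(x,t,\xi)\,dx,\qquad
\Theta(\A,B)(x,t)=\sup_{\xi\ne0}\frac{|\A(x,t,\xi)-\overline\A_B(t,\xi)|}{|\xi|^{p-1}} .
$$

\begin{defn}
The nonlinearity $\A$ is \emph{$(\delta,R_0)$-vanishing} if $\fint_B\Theta(\A,B)(x,t)\,dx\le\delta$ for every ball $B$ of radius at most $R_0$ and a.e.\ $t$.
\end{defn}

\begin{defn}\label{def-flat}
An open set $\Om$ is \emph{$(\delta,R_0)$-Reifenberg flat} if for all $y\in\partial\Om$ and $0<r\le R_0$ there is a unit vector $e$ with
$$
B_r(y)\cap\{(x-y)\cdot e>\delta r\}\subset B_r(y)\cap\Om\subset\{(x-y)\cdot e>-\delta r\}.
$$
\end{defn}

We always take $\delta\le1/200$ and $R_0\le1$. For $q>p$ we define $\beta_*=\beta_*(p,q)$ by
\begin{equation}\label{beta}
\frac1{\beta_*}=
\begin{cases}
2+\dfrac{p-2}{q},&p\ge2,\\[3mm]
2-(2-p)\max\Big\{1,\dfrac{n+2}{q+2-p}\Big\},&\dfrac{2n}{n+2}<p<2 .
\end{cases}
\end{equation}
The right-hand side is positive because $(2-p)(n+2)<4$. Our main results are the next two theorems.

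\begin{thm}\label{thm1}
Let $q\in(p,\infty)$ and $\beta_*(p,q)<\beta\le1$. There is $\delta=\delta(n,N,p,q,\Lambda,\beta)>0$ with the following property. Suppose that $\A$ satisfies \eqref{struct}, \eqref{uhl} and is $(\delta,R_0)$-vanishing, that every $\Om_t$ is $(\delta,R_0)$-Reifenberg flat, and that \eqref{motion} holds. Then for every $F\in L^q(E)$ the problem \eqref{P} has a unique weak solution, and
\begin{equation}\label{main}
\|Du\|_{L^q(E)}\le C\big(1+\|F\|_{L^q(E)}\big)^\kappa .
\end{equation}
Here $C$ depends only on $n,N,p,q,\Lambda,\beta,L,R_0,R_1,T$. The exponent is $\kappa=p/2$ if $p\ge2$, and $\kappa=\kappa(n,p,q,\beta)$ if $p<2$.
\end{thm}

\begin{thm}\label{thm2}
Let $q\in(p,\infty)$, and let $\beta\in(0,1]$ satisfy $\beta<\beta_*(p,q)$. Let $N=1$ and $\A(\xi)=|\xi|^{p-2}\xi$. There are $T>0$, a smooth bounded convex domain $\Om$, a function $h\in C^{0,\beta}([0,T])$ and $F\in L^q(E)$ such that the problem \eqref{P} with $\Om_t=\Om+h(t)e_n$ has a unique weak solution $u$, and $Du\notin L^q(E)$.
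\end{thm}

We do not decide the borderline case $\beta=\beta_*$ in general. Remark \ref{rem-end} gives a weak type estimate there for $p>2$, and shows that for $p=2$ the answer depends on $L$.

The proof of Theorem \ref{thm1} uses the stopping time argument in intrinsic cylinders of \cite{KL,AM}. It is combined with the comparison method of Caffarelli and Peral \cite{CP}, in the two-step form of \cite{BOR,BD}. A cylinder of radius $r$ at gradient level $\lambda$ has duration $\lambda^{2-p}r^2$. As in \cite{MSS}, one has to compare $r$ with the displacement of the boundary during this time. When the displacement is small, we cut the solution off along a layer of small energy and obtain a problem in a half cylinder. The threshold comes from the remaining cylinders. For $p>2$ they do occur, but they lie in a boundary strip whose width is a negative power of $\lambda$. For $p<2$ we exclude them by a scale invariant bound for $u$ itself.

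The two theorems compare with the known results as follows.
\begin{enumerate}[(a)]
\item For $p>2$ and $\beta=\frac12$, the property \eqref{CZ} holds for every $q>p$, with no smallness of $L$. This is false for the heat equation. Rougher motions are also admissible: for $\frac p{3p-2}<\beta<\frac12$ the property holds if $q<\frac{(p-2)\beta}{1-2\beta}$, and it fails above this value. Neither \cite{BW} nor \cite{MSS} allows $\beta<\frac12$.

\item For $p<2$ the threshold is nonincreasing in $q$. As $q\downarrow p$ it tends to the exponent $\frac2{p(n+2)-2n}$ of \cite{MSS}, and it equals $1/p$ for $q\ge n+p$. So \eqref{CZ} can hold for large $q$ and fail for smaller $q$. For Lipschitz motions it holds if $q>(n+1)(2-p)$ and fails if $p<q<(n+1)(2-p)$.
\end{enumerate}

Section 2 contains the energy, interior and boundary estimates. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

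The letters $C$ and $c$ stand for positive constants which may change between occurrences. We also use the following notation.
\begin{itemize}
\item $z=(x,t)$, $x=(x',x_n)$ and $p'=p/(p-1)$. Suprema in time are essential suprema.
\item $f=|F|^{p-2}F$, and $\A(Du)$ is short for $\A(x,t,Du)$.
\item $Q_r^\lambda(z)=B_r(x)\times(t-\lambda^{2-p}r^2,t+\lambda^{2-p}r^2)$.
\item $Q_r=Q_r^1(0)$ and $Q_r^+=Q_r\cap\{x_n>0\}$.
\end{itemize}

\section{Energy, interior and boundary estimates}

Throughout this section $\A$ satisfies \eqref{struct} and \eqref{uhl}. In particular,
\begin{equation}\label{mono}
\langle\A(\xi)-\A(\eta),\xi-\eta\rangle\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\qquad\langle\A(\xi),\xi\rangle\ge c|\xi|^p .
\end{equation}

\subsection{Energy estimates}
In this subsection the slices are $(\delta,R_0)$-Reifenberg flat and \eqref{motion} holds.

\begin{lem}\label{geom}
The following statements hold, with constants independent of $t$.
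\begin{enumerate}[{\rm(a)}]
\item If $w\in W^{1,p}(\R^n)$ vanishes a.e.\ outside $\Om_t$, then $\|w/d(\cdot,t)\|_{L^p(\Om_t)}\le C\|Dw\|_{L^p}$. In particular $w\in W_0^{1,p}(\Om_t)$.
\item If $0<\theta<1$ and $\delta\le\delta(n,\theta)$, then
\begin{equation}\label{strip}
|\{x:\dist(x,\partial\Om_t)\le\rho\}|\le C\rho^\theta\qquad\text{for }0<\rho\le1 .
\end{equation}
\item If $\sup_x|d(x,t)-d(x,s)|\le\omega\le R_0/4$, then every point of $\Om_t$ is within distance $3\omega$ of a point of $\Om_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $x\in\Om_t$, the complement of $\Om_t$ fills a fixed fraction of $B_{2d(x,t)}(x)$. Hence $|w(x)|\le Cd(x,t)\mathcal M(|Dw|)(x)$ a.e., where $\mathcal M$ is the Hardy--Littlewood maximal operator; see \cite{H}. The maximal theorem gives the claim.

(b) For $y\in\partial\Om_t$ and $r\le R_0$, the set $\partial\Om_t\cap B_r(y)$ lies in a slab of width $2\delta r$. It is therefore covered by $C_n\delta^{1-n}$ balls of radius $\delta r$ centred on $\partial\Om_t$. By iteration, the $\delta^kR_0$-neighbourhood of $\partial\Om_t$ has measure at most $C(C_n\delta)^k$. It suffices to require $C_n\delta\le\delta^\theta$.

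(c) Let $x\in\Om_t$. If $d(x,t)>\omega$, then $x\in\Om_s$. Otherwise take $y\in\partial\Om_t$ with $|x-y|\le\omega$, and let $e$ be given by Definition \ref{def-flat} at radius $4\omega$. Then $d(y+2\omega e,t)\ge(2-4\delta)\omega>\omega$, so $y+2\omega e\in\Om_s$.
\end{proof}

For the rest of this subsection we assume \eqref{strip} for some $\theta\in(0,1]$, and
\begin{equation}\label{weakbeta}
\frac1\beta\le p\quad\text{if }p\le2,\qquad\qquad\frac1\beta\le2+\theta\,\frac{p-2}p\quad\text{if }p>2 .
\end{equation}
The next lemma is a chain rule across the moving boundary. The use of a boundary cut-off together with Hardy's inequality follows \cite{BDSS}.

\begin{lem}\label{chain}
Let $w\in V$ satisfy $w_t=\di G$ in $\E\cap\{t<T\}$, where $G\in L^{p'}$. Let $\Psi\in C^2(\R^N)$ have bounded second derivatives, with $\Psi(0)=0$ and $\nabla\Psi(0)=0$. Then
\begin{equation}\label{chain1}
\int\Psi(w)\phi_t\,dz=\int\langle G,D(\phi\nabla\Psi(w))\rangle\,dz\qquad\text{for all }\phi\in C_c^\infty(\R^n\times(-\infty,T)).
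\end{equation}
Consequently, for a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{chain2}
\int_{\R^n}\Psi(w(x,\tau))\,dx+\int_0^\tau\!\!\int_{\R^n}\langle G,D(\nabla\Psi(w))\rangle\,dx\,dt=0 .
\end{equation}
\end{lem}

\begin{proof}
Mollifying the equation in $(x,t)$ gives \eqref{chain1} for Lipschitz functions $\phi$ with compact support in $\E\cap\{t<T\}$.

For small $\eps>0$ let $\tau_\eps=(\eps/L)^{1/\beta}$, and let $d_\eps(x,t)$ be the mean of $d(x,\cdot)$ over $(t-\tau_\eps,t)$. Then $|d_\eps-d|\le\eps$, $|Dd_\eps|\le1$ and $|\partial_td_\eps|\le\eps/\tau_\eps$. Put $\zeta_\eps=\min\{1,(d_\eps/\eps-2)_+\}$. This function vanishes where $d\le\eps$, equals $1$ where $d\ge4\eps$, and satisfies
$$
|D\zeta_\eps|\le\eps^{-1},\qquad|\partial_t\zeta_\eps|\le C\eps^{-1/\beta}.
$$
We use \eqref{chain1} with $\phi\zeta_\eps$ and let $\eps\to0$. Only the terms containing derivatives of $\zeta_\eps$ need attention. Let $S_\eps=E\cap\{d\le4\eps\}$ and $m_\eps=\|w/d\|_{L^p(S_\eps)}$. By Lemma \ref{geom}(a), $m_\eps\to0$. The term with $D\zeta_\eps$ is at most $C\|G\|_{L^{p'}}m_\eps$.

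If $p\ge2$, H\"older's inequality and \eqref{strip} bound the term with $\partial_t\zeta_\eps$ by
$$
C\eps^{-1/\beta}\int_{S_\eps}|w|^2dz\le C\eps^{2-1/\beta+\theta(p-2)/p}\,m_\eps^2\to0 .
$$
If $p<2$, suppose first that $\Psi$ has compact support. Then $|\Psi(w)|\le C|w|^p$, so this term is at most $C\eps^{p-1/\beta}m_\eps^p\to0$. For general $\Psi$ we apply the result to $\chi(\cdot/k)\Psi$, where $\chi\in C_c^\infty(\R^N)$ equals $1$ near the origin. These functions have uniformly bounded second derivatives, so dominated convergence applies as $k\to\infty$.

Finally, \eqref{chain2} follows by taking $\phi$ independent of $x$ on $B_{R_1}$.
\end{proof}

\begin{prop}\label{exist}
For every $F\in L^p(E)$ the problem \eqref{P} has a unique weak solution. It satisfies
\begin{equation}\label{energy}
\sup_t\int_{\R^n}|u(x,t)|^2dx+\int|Du|^pdz\le C\int|F|^pdz,
\end{equation}
with $C$ independent of $T$ and of the domain.
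\end{prop}

\begin{proof}
The estimate and uniqueness follow from \eqref{mono} and \eqref{chain2} with $\Psi(y)=|y|^2/2$, applied to a solution and to the difference of two solutions.

For existence we use the classical penalty method. By the theory of monotone operators \cite[Chapter 2]{L}, there is a solution $u_k$ of
$$
\partial_tu_k-\di\A(Du_k)+k\mathbf 1_{\R^{n+1}\setminus E}|u_k|^{p-2}u_k=\di f\quad\text{in }B_{R_1}\times(0,T)
$$
with zero initial and boundary values. It satisfies \eqref{energy} and $k\int_{\R^{n+1}\setminus E}|u_k|^pdz\le C$. Along a subsequence, $u_k\rightharpoonup u\in V$ and $\A(Du_k)\rightharpoonup A$ in $L^{p'}$, and $u_t=\di(A+f)$ in $\E\cap\{t<T\}$. Integrating the energy identity of $u_k$ in time gives
$$
\frac12\int|u_k|^2dz+\int(T-t)\langle\A(Du_k)+f,Du_k\rangle\,dz\le0 .
$$
By \eqref{chain2}, the same expression with $u$ and $A$ in place of $u_k$ and $\A(Du_k)$ equals zero. Hence
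$$
\limsup_{k\to\infty}\int(T-t)\langle\A(Du_k),Du_k\rangle\,dz\le\int(T-t)\langle A,Du\rangle\,dz,
$$
and Minty's argument yields $A=\A(Du)$.
\end{proof}

We may apply Proposition \ref{exist} with any larger final time. \emph{From now on $u$ is thereby extended to a solution in all of $\E$, and by zero to $\R^{n+1}$.} The estimate \eqref{energy} persists. Lemma \ref{chain} gives the local energy identity
\begin{equation}\label{lei}
\frac12\int|u|^2\phi_t\,dz=\int\langle\A(Du)+f,D(\phi u)\rangle\,dz,\qquad\phi\in C_c^\infty(\R^{n+1}).
\end{equation}
With the usual cut-off functions, \eqref{lei} yields the Caccioppoli inequality
\begin{multline}\label{cacc}
\sup_{|t-t_0|<\lambda^{2-p}r^2}\int_{B_r(x_0)}|u|^2dx+\int_{Q_r^\lambda(z_0)}|Du|^pdz\\
\le C\int_{Q_R^\lambda(z_0)}\Big(\frac{|u|^p}{(R-r)^p}+\frac{\lambda^{p-2}|u|^2}{(R-r)^2}+|F|^p\Big)dz
\end{multline}
for all $z_0\in\R^{n+1}$, $\lambda>0$ and $0<r<R$, with $C=C(n,N,p,\Lambda)$.

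In the singular case we need one more global bound. It comes from testing with powers of $u$, as in Moser's method.

\begin{lem}\label{moser}
Let $p<2$, $p<m<n+p$ and $F\in L^m(E)$. Put $s=\frac{n(m+2-p)}{n+p-m}$. Then $s>2$ and
$$
\sup_t\|u(\cdot,t)\|_{L^s(\R^n)}\le C\|F\|_{L^m}^{m/(m+2-p)} .
$$
\end{lem}

\begin{proof}
We have $s-2=\frac{(n+2)(m-p)}{n+p-m}>0$. For $k\ge1$ let
$$
\mu_k(\tau)=\Big(\frac{k\tau}{k+\tau}\Big)^{s-2},\qquad\Psi(y)=\int_0^{|y|}\mu_k(\tau)\tau\,d\tau,\qquad\mu=\mu_k(|u|).
$$
The function $\mu_k$ is bounded and $0\le\tau\mu_k'\le(s-2)\mu_k$. Thus $\Psi$ is admissible in Lemma \ref{chain}, and
$$
\nabla\Psi(u)=\mu u,\qquad\Psi(u)\ge\mu|u|^2/s,\qquad|D(\mu u)|\le(s-1)\mu|Du| .
$$
Also $\langle\A(Du),D(\mu u)\rangle\ge c\mu|Du|^p$, where \eqref{uhl} is used if $N>1$. By \eqref{chain2} and Young's inequality,
\begin{equation}\label{mos1}
\sup_t\int\mu|u|^2dx+\int\mu|Du|^pdz\le CI,\qquad I:=\int\mu|F|^pdz<\infty .
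\end{equation}
Note that $|D(\mu^{1/p}|u|)|^p\le C\mu|Du|^p$, that $|u|\ge\mu^{1/(s-2)}$, and that
$$
1+\frac pn+\frac{p(n+2)}{n(s-2)}=\frac m{m-p}.
$$
H\"older's and Sobolev's inequalities on each time slice therefore give
$$
\int\mu^{\frac m{m-p}}dz\le\int\mu|u|^p\,(\mu|u|^2)^{p/n}dz\le CI^{1+p/n}.
$$
Hence $I\le C\|F\|_{L^m}^pI^{\frac{(n+p)(m-p)}{nm}}$. The last exponent equals $1-\frac{p(n+p-m)}{nm}$, so $I\le C\|F\|_{L^m}^{nm/(n+p-m)}$. We conclude by letting $k\to\infty$ in \eqref{mos1}.
\end{proof}

\subsection{Interior estimates}
In the rest of this section, constants depend only on $n,N,p,\Lambda$ and on the displayed parameters. Solutions in a cylinder $D\times I$ are taken in $L^\infty(I;L^2(D))\cap L^p(I;W^{1,p}(D))$.

We recall two known results. Part (a) is due to Kinnunen and Lewis \cite{KL}. Part (b) is the gradient bound of DiBenedetto and Friedman, whose proof differentiates the equation in $x$ only; see \cite[Chapter VIII]{D} and \cite{KM}. Under \eqref{uhl}, a coefficient $b(t)$ is removed by a change of the time variable.

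\begin{prop}\label{known}
Let $K>0$.
\begin{enumerate}[{\rm(a)}]
\item There is $\eps_0>0$ such that every solution of $v_t=\di\A(x,t,Dv)$ in $Q_5$ with $\|Dv\|_{L^p(Q_5)}\le K$ satisfies $\|Dv\|_{L^{p+\eps_0}(Q_4)}\le C(K)$.
\item If $\A$ does not depend on $x$, then every solution of $v_t=\di\A(t,Dv)$ in $Q_4$ with $\|Dv\|_{L^p(Q_4)}\le K$ satisfies $\|Dv\|_{L^\infty(Q_1)}\le C(K)$.
\end{enumerate}
\end{prop}

For a distribution $\Res$ on a cylinder $U$ we write
$$
\|\Res\|_*=\sup\{\langle\Res,\varphi\rangle:\varphi\in C_c^\infty(U),\ \|D\varphi\|_{L^p}\le1\}.
$$

\begin{lem}\label{comp}
Let $U=D\times I$, where $D$ is a ball or a half ball. Suppose that $w_t-\di\A(Dw)=\Res$ in $U$, with $\|Dw\|_{L^p(U)}\le K$ and $\|\Res\|_*\le1$. Let $v$ solve $v_t=\di\A(Dv)$ in $U$, with $v=w$ on the parabolic boundary. Then
$$
\|D(w-v)\|_{L^p(U)}^{\max\{p,2\}}\le C(K)\|\Res\|_* .
$$
\end{lem}

\begin{proof}
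Since $w_t\in L^{p'}(I;W^{-1,p'}(D))$, the difference $v-w$ exists by \cite[Chapter 2]{L}. Testing with it gives
$$
\int_U\langle\A(Dw)-\A(Dv),Dw-Dv\rangle\,dz\le\|\Res\|_*\|D(w-v)\|_{L^p(U)} .
$$
By \eqref{struct} and \eqref{mono}, this first implies $\|Dv\|_{L^p(U)}\le C(K)$. Then \eqref{mono}, together with H\"older's inequality if $p<2$, bounds the left-hand side from below by $c(K)\|D(w-v)\|_{L^p(U)}^{\max\{p,2\}}$.
\end{proof}

\begin{prop}\label{approx}
For $K>0$ there is $M=M(K)\ge1$ such that the following holds for every $\eps\in(0,1)$, with some $\delta_1=\delta_1(K,\eps)>0$. Suppose that $w_t-\di\A(Dw)=\Res$ in $Q_5$ and
$$
\|Dw\|_{L^p(Q_5)}\le K,\qquad\|\Res\|_*\le\delta_1,\qquad\fint_{Q_4}\Theta(\A,B_4)\,dz\le\delta_1 .
$$
Then there is a map $\bar v$ with $\|D\bar v\|_{L^\infty(Q_1)}\le M/2$ and $\|D(w-\bar v)\|_{L^p(Q_1)}\le\eps$.
\end{prop}

\begin{proof}
Let $v$ be given by Lemma \ref{comp} in $Q_5$. For small $\delta_1$ we have $\|D(w-v)\|_{L^p(Q_5)}\le\eps/2$. In $Q_4$,
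$$
v_t-\di\overline\A_{B_4}(t,Dv)=\di\big(\A(x,t,Dv)-\overline\A_{B_4}(t,Dv)\big).
$$
The field on the right is bounded by $\Theta(\A,B_4)|Dv|^{p-1}$, and $\Theta\le2\Lambda$. By H\"older's inequality and Proposition \ref{known}(a), its norm in $L^{p'}(Q_4)$ is at most $C(K)\delta_1^c$.

The field $\overline\A_{B_4}$ also satisfies \eqref{struct} and \eqref{uhl}. For small $\delta_1$, Lemma \ref{comp} thus gives a solution of $\bar v_t=\di\overline\A_{B_4}(t,D\bar v)$ in $Q_4$ with $\|D(v-\bar v)\|_{L^p(Q_4)}\le\eps/2$. In particular $\|D\bar v\|_{L^p(Q_4)}\le K+1$. Proposition \ref{known}(b) provides $M$, which is independent of $\eps$.
\end{proof}

\subsection{Boundary estimates}
We begin with a flat boundary at rest.

\begin{prop}\label{half}
Propositions \ref{known} and \ref{approx} remain true for maps which are defined on the half cylinders $Q_r^+$ and vanish on $\{x_n=0\}$. The norms are then taken over half cylinders, and the hypothesis on $\Theta$ is unchanged.
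\end{prop}

\begin{proof}
It suffices to treat Proposition \ref{known}, since the proof of Proposition \ref{approx} then carries over word for word.

Let $J$ be the reflection in $\{x_n=0\}$. The odd extension of $v$ solves, in the full cylinder, the equation whose nonlinearity is $-\A(Jx,t,-\xi J)J$ for $x_n<0$. This nonlinearity satisfies \eqref{struct}, which proves (a). It also proves (b) for $N>1$, since $b(t)|\xi|^{p-2}\xi$ is unchanged by the reflection.

For (b) with $N=1$ we use a standard barrier. By Poincar\'e's inequality, $\|v\|_{L^p(Q_4^+)}\le CK$. The local maximum estimate \cite[Chapter V]{D}, applied to the odd extension, gives $|v|\le K_1=K_1(K)$ in $Q_3^+$. Fix $(x_0,t_0)\in Q_2\cap\{x_n=0\}$ and put
$$
g(x)=e^{-\mu}-e^{-\mu|x-x_0+e_n|^2},\qquad\mu=n\Lambda^2 .
$$
On $D=B_1(x_0)\cap\{x_n>0\}$ we have $g\ge0$ and $c\le|Dg|\le C$. On the curved part of $\partial D$ we have $g\ge c$. By \eqref{struct}, for every $H>0$,
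$$
\di\A(t,HDg)=H\operatorname{tr}\big(D_\xi\A(t,HDg)D^2g\big)\le-cH^{p-1}\quad\text{in }D .
$$
So, for large $H=H(K)$, the function $Hg(x)+K_1(t_0-t)$ is a supersolution in $D\times(t_0-1,t_0)$ which dominates $v$ on the parabolic boundary. The same argument applies to $-v$. The comparison principle yields $|v|\le C(K)x_n$ in $Q_2^+$.

Now let $(x,t)\in Q_1^+$ and $\rho=x_n/10$. The function $\rho^{-1}v(x+\rho\,\cdot,t+\rho^2\,\cdot)$ solves an equation of the same type in $Q_5$ and is bounded by $C(K)$. Caccioppoli's inequality and the interior estimate bound its gradient in $Q_1$ by $C(K)$.
\end{proof}

We turn to a boundary which moves inside a thin slab. Let $u\in L^\infty(-64,64;L^2(B_8))\cap L^p(-64,64;W^{1,p}(B_8))$ and $F$ satisfy
\begin{equation}\label{norm}
\int_{Q_8}\big(|Du|^p+\delta^{-p}|F|^p\big)dz\le|Q_9| .
\end{equation}
We consider two situations.
\begin{itemize}
\item[(I)] The equation $u_t-\di\A(Du)=\di f$ holds in $Q_8$.
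\item[(B)] The equation holds in $Q_8\cap\{x_n>22\delta\}$, we have $u=0$ in $Q_8\cap\{x_n<0\}$, and \eqref{lei} holds for all $\phi\in C_c^\infty(Q_8)$.
\end{itemize}
Below, $o(1)$ denotes a quantity which tends to zero with $\delta$, at a rate depending only on $n,N,p,\Lambda$.

\begin{lem}\label{cut}
Assume \eqref{norm} and {\rm(B)}. For small $\delta$ there is a map $w$ on $Q_5^+$, vanishing near $\{x_n=0\}$, such that
$$
\|D(u-w)\|_{L^p(Q_5^+)}+\|w_t-\di\A(Dw)\|_*=o(1).
$$
\end{lem}

\begin{proof}
\textbf{Step 1: bounds for $u$.} Hardy's inequality on vertical segments gives
\begin{equation}\label{hardy}
\int_{Q_8^+}|u/x_n|^pdz\le C .
\end{equation}
Let $\bar p=p(n+2)/n>2$ and $Y(r)=\sup_{|t|<r^2}\int_{B_r}|u|^2dx$. For $6\le r<R\le8$, the Gagliardo--Nirenberg inequality gives $\int_{Q_R}|u|^{\bar p}dz\le CY(R)^{p/n}$. Hence $\int_{Q_R}|u|^2dz\le CY(R)^{2/(n+2)}$. The inequality \eqref{cacc} is available because it follows from \eqref{lei}. With Young's inequality it yields
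$$
Y(r)\le\tfrac12Y(R)+C(R-r)^{-c}.
$$
The iteration lemma \cite[Lemma 6.1]{G} shows that $Y(6)\le C$. Therefore
\begin{equation}\label{pbar}
\|u\|_{L^{\bar p}(Q_6)}\le C .
\end{equation}

\textbf{Step 2: a layer of small energy.} Consider the numbers $\rho=23\cdot2^j\delta$ with $j\ge0$ and $\rho\le\sqrt\delta$. There are at least $c\log(1/\delta)$ of them, and the layers $S=Q_8\cap\{\rho<x_n<2\rho\}$ are disjoint. By \eqref{norm} and \eqref{hardy}, one of these layers satisfies
\begin{equation}\label{layer}
\int_S\big(|Du|^p+|u/\rho|^p\big)dz\le\frac C{\log(1/\delta)}=o(1).
\end{equation}
Choose a smooth function $\zeta=\zeta(x_n)$ with $\zeta=0$ for $x_n\le\rho$, $\zeta=1$ for $x_n\ge2\rho$, and $0\le\zeta'\le2/\rho$. Put $w=\zeta u$.

\textbf{Step 3: the energy below the layer.} Let $\Sigma=Q_6\cap\{0<x_n<2\rho\}$. Take $\eta\in C_c^\infty(Q_6)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_5$. Using $\phi=(1-\zeta)\eta$ in \eqref{lei}, and then \eqref{norm}, we get
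$$
\int_{Q_5\cap\Sigma}|Du|^pdz\le C\Big(\int_\Sigma|u|^2dz+\|u\|_{L^p(\Sigma)}+\|u/\rho\|_{L^p(S)}+\delta^{p-1}\Big).
$$
The right-hand side is $o(1)$ by \eqref{pbar}, \eqref{layer} and $|\Sigma|\le C\sqrt\delta$. Since $D(u-w)=(1-\zeta)Du-u\otimes D\zeta$, we obtain $\|D(u-w)\|_{L^p(Q_5^+)}=o(1)$.

\textbf{Step 4: the equation for $w$.} For $\varphi\in C_c^\infty(Q_5^+)$, the product $\zeta\varphi$ is an admissible test function for $u$. This gives
\begin{align*}
\langle w_t-\di\A(Dw),\varphi\rangle
&=\int\langle\A(Dw)-\zeta\A(Du)-\zeta f,D\varphi\rangle\,dz\\
&\quad-\int_S\langle\A(Du)+f,\varphi\otimes D\zeta\rangle\,dz .
\end{align*}
The field $\A(Dw)-\zeta\A(Du)$ vanishes outside $S$ and is bounded by $C(|Du|+|u|/\rho)^{p-1}$. Moreover $\|f\|_{L^{p'}(Q_8)}\le C\delta^{p-1}$, and $\|\varphi\otimes D\zeta\|_{L^p}\le C\|D\varphi\|_{L^p}$ by Hardy's inequality. By \eqref{layer}, both integrals are bounded by $o(1)\|D\varphi\|_{L^p}$.
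\end{proof}

\begin{cor}\label{cor}
There is $M=M(n,N,p,\Lambda)\ge1$ such that the following holds for every $\eps>0$ and all $\delta\le\delta(n,N,p,\Lambda,\eps)$. Assume \eqref{norm}, $\fint_{Q_4}\Theta(\A,B_4)\,dz\le\delta$, and either {\rm(I)} or {\rm(B)}. Then
$$
\int_{Q_1\cap\{|Du|>M\}}|Du|^pdz\le\eps .
$$
\end{cor}

\begin{proof}
Take $K=|Q_9|^{1/p}+1$. In case (I), apply Proposition \ref{approx} to $w=u$ and $\Res=\di f$. In case (B), apply Proposition \ref{half} to the map $w$ of Lemma \ref{cut}, and extend $\bar v$ by zero to $\{x_n<0\}$. In both cases $|D\bar v|\le M/2$ in $Q_1$ and $\|D(u-\bar v)\|_{L^p(Q_1)}=o(1)$. On the set $Q_1\cap\{|Du|>M\}$ we have $|Du|\le2|D(u-\bar v)|$, and the claim follows.
\end{proof}

\section{The global estimate}

In this section we prove Theorem \ref{thm1}. We first fix some parameters.

If $p>2$, then $\beta_*<\frac12$. After decreasing $\beta$ and changing $L$, we may assume that $\beta_*<\beta<\frac12$. By \eqref{beta},
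$$
\nu:=\frac{p-2}{1/\beta-2}>q .
$$
We fix $\theta\in(0,1)$ with $\theta\nu>q$. Then $1/\beta<2+\theta(p-2)/q$, so \eqref{weakbeta} holds. If $p\le2$, then $1/\beta<1/\beta_*\le p$, so \eqref{weakbeta} holds again, and we take $\theta=\frac12$.

Let $M$ be the constant of Corollary \ref{cor}. The number $\eps>0$ will be chosen at the end, depending only on $n,p,q,M$. We take $\delta$ so small that Corollary \ref{cor} and Lemma \ref{geom}(b) apply. Proposition \ref{exist} gives a unique weak solution $u$, which we extend to $\R^{n+1}$ as before. Set
$$
g=|Du|^p+\delta^{-p}|F|^p .
$$

\begin{lem}\label{cover}
For each $\lambda>0$ there is an at most countable family of disjoint cylinders $Q^i=Q^\lambda_{r_i}(z_i)$, with $z_i=(x_i,t_i)\in\E$, such that:
\begin{enumerate}[{\rm(a)}]
\item the cylinders $5Q^i=Q^\lambda_{5r_i}(z_i)$ cover $\{|Du|>\lambda\}$ up to a null set;
\item $\fint_{Q^i}g\,dz=\lambda^p$, and $\fint_{Q_r^\lambda(z_i)}g\,dz<\lambda^p$ for all $r>r_i$;
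\item $r_i^{n+2}\le C\lambda^{-2}\|F\|_{L^p}^p$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{energy}, $\fint_{Q_r^\lambda(z)}g\,dz\le C\lambda^{p-2}r^{-n-2}\|F\|_{L^p}^p$. Almost every $z$ with $|Du(z)|>\lambda$ lies in $\E$, and at almost every such point this mean value exceeds $\lambda^p$ for small $r$. Hence there is a largest radius at which it equals $\lambda^p$, and this radius satisfies (c). For fixed $\lambda$ the cylinders $Q_r^\lambda(z)$ are the balls of a metric, so Vitali's covering lemma applies.
\end{proof}

From now on $\lambda\ge\lambda_0$, where
\begin{equation}\label{l0}
\lambda_0=C_*\big(1+\|F\|_{L^q}\big)^\kappa .
\end{equation}
Here $\kappa=p/2$ if $p\ge2$. The constant $C_*\ge1$, and the exponent $\kappa\ge1$ if $p<2$, are fixed in Proposition \ref{bad}. By Lemma \ref{cover}(c), we have $500r_i\le R_0$ once $C_*$ is large.

We measure the displacement of the boundary by
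$$
\omega_i=\sup\big\{|d(x,t)-d(x,t_i)|:x\in\R^n,\ |t-t_i|\le\lambda^{2-p}(400r_i)^2\big\}.
$$
By \eqref{motion},
\begin{equation}\label{omega}
\omega_i\le L\big(400^2\lambda^{2-p}r_i^2\big)^\beta=Cr_i\big(\lambda^{2-p}r_i^{2-1/\beta}\big)^\beta .
\end{equation}
We call the index $i$ \emph{good} if $Q^\lambda_{40r_i}(z_i)\subset\E$ or $\omega_i\le\delta r_i$, and \emph{bad} otherwise. Note that
\begin{equation}\label{near}
Q^\lambda_{40r_i}(z_i)\not\subset\E\quad\Longrightarrow\quad d(z_i)\le40r_i+\omega_i .
\end{equation}

\begin{prop}\label{good}
For every good index $i$,
$$
\int_{5Q^i\cap\{|Du|>M\lambda\}}|Du|^pdz\le C(n)\,\eps\lambda^p|Q^i| .
$$
\end{prop}

\begin{proof}
For a point $x_0$ and a radius $R$, let $Z(x,t)=(x_0+Rx,\,t_i+\lambda^{2-p}R^2t)$ and
$$
\tilde u=\frac{u\circ Z}{\lambda R},\qquad\tilde F=\frac{F\circ Z}\lambda,\qquad\tilde\A(z,\xi)=\lambda^{1-p}\A(Z(z),\lambda\xi).
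$$
This scaling preserves the equation, \eqref{struct}, \eqref{uhl} and \eqref{lei}, and so do rotations in $x$. If $4R\le R_0$, then $\fint_{Q_4}\Theta(\tilde\A,B_4)\,dz\le\delta$. It suffices to find $x_0$ and $R\le50r_i$ such that
\begin{equation}\label{incl}
5Q^i\subset Q_R^\lambda(x_0,t_i),\qquad Q_{8R}^\lambda(x_0,t_i)\subset Q_{9R}^\lambda(z_i),
\end{equation}
and such that $\tilde u$ satisfies (I) or (B) after a rotation. Indeed, the second inclusion and Lemma \ref{cover}(b) give \eqref{norm}. The first inclusion and Corollary \ref{cor} then give the claim.

\textbf{Case 1: $Q^\lambda_{40r_i}(z_i)\subset\E$.} Take $x_0=x_i$ and $R=5r_i$. Then \eqref{incl} and (I) hold.

\textbf{Case 2: $Q^\lambda_{40r_i}(z_i)\not\subset\E$ and $\omega_i\le\delta r_i$.} By \eqref{near} there is $y\in\partial\Om_{t_i}$ with $|y-x_i|\le41r_i$. Put $R=50r_i$, and let $e$ be given by Definition \ref{def-flat} for $\Om_{t_i}$ at the point $y$ and the radius $10R$. Let $x\in B_{9R}(y)$ and $|t-t_i|\le\lambda^{2-p}(8R)^2$.

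If $(x-y)\cdot e>11\delta R$, then $d(x,t_i)\ge\delta R>\omega_i$, so $x\in\Om_t$. If $x\in\Om_t$, then by Lemma \ref{geom}(c) the point $x$ is within distance $3\omega_i\le\delta R$ of a point of $\Om_{t_i}$, so $(x-y)\cdot e>-11\delta R$. Thus (B) holds with $x_0=y-11\delta Re$, after rotating $e$ to $e_n$. Since $|x_0-x_i|\le44r_i$, the inclusions \eqref{incl} hold as well.
\end{proof}

\begin{prop}\label{bad}
The constants in \eqref{l0} can be chosen so that the following holds for all $\lambda\ge\lambda_0$. If $p\le2$, there are no bad indices. If $p>2$, then
$$
\sum_{i\ \mathrm{bad}}|Q^i|\le C\lambda^{-\theta\nu}.
$$
\end{prop}

\begin{proof}
\textbf{Case 1: $p>2$.} Define $\rho$ by $L(400^2\lambda^{2-p}\rho^2)^\beta=\delta\rho$. Then $\rho=C\lambda^{-\nu}$, and $50\rho\le R_0$ if $C_*$ is large. Let $i$ be bad. Since $\omega_i>\delta r_i$ and $2\beta<1$, the estimate \eqref{omega} gives $r_i<\rho$, and then $\omega_i\le\delta\rho$.

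Let $(x,t)\in Q^i$. By \eqref{near}, $d(x,t)\le43\rho$. Since $x_i\in\Om_{t_i}$, Lemma \ref{geom}(c) gives $\dist(x,\Om_t)\le r_i+3\omega_i\le2\rho$. Hence $\dist(x,\partial\Om_t)\le43\rho$. Moreover $\omega_i>0$ and $\lambda^{2-p}(400r_i)^2\le1$, while the domain is at rest outside $[0,T]$. This forces $-2<t<T+2$. The cylinders $Q^i$ are disjoint, so \eqref{strip} bounds the sum by $C(T+4)\rho^\theta$.

\textbf{Case 2: $p=2$.} Here $\beta>\frac12$ and $\omega_i/r_i\le Cr_i^{2\beta-1}$. By Lemma \ref{cover}(c), this is at most $\delta$ if $C_*$ is large.

\textbf{Case 3: $p<2$.} By \eqref{beta} we can choose $m\in(p,n+p)$ with $m\le q$ such that
$$
\alpha:=2-\frac1\beta-(2-p)\gamma>0,\qquad\text{where }\gamma=\frac{n+2}{m+2-p}.
$$
Indeed, take $m=q$ if $q<n+p$, and $m$ close to $n+p$ otherwise. The exponent $s$ of Lemma \ref{moser} satisfies $1+n/s=\gamma$. Put
$$
K=(1+\|F\|_{L^m})^{m/(m+2-p)},\qquad X=\frac K{\lambda r_i^\gamma}.
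$$
By Lemma \ref{moser} and the formula for $|Q_{2r_i}^\lambda|$,
$$
\fint_{Q^\lambda_{2r_i}(z_i)}\Big|\frac u{\lambda r_i}\Big|^sdz\le CX^s,\qquad\fint_{Q^\lambda_{2r_i}(z_i)}\Big|\frac F\lambda\Big|^mdz\le CX^{m+2-p}.
$$
Lemma \ref{cover}(b), \eqref{cacc} and H\"older's inequality now give
$$
1=\lambda^{-p}\fint_{Q^i}g\,dz\le C\big(X^p+X^2+X^{p(m+2-p)/m}\big).
$$
Thus $X\ge c$, that is, $\lambda r_i^\gamma\le CK$. Consequently
$$
\lambda^{2-p}r_i^{2-1/\beta}=(\lambda r_i^\gamma)^{2-p}r_i^\alpha\le CK^{2-p}(K/\lambda)^{\alpha/\gamma}.
$$
By \eqref{omega}, we have $\omega_i\le\delta r_i$ as soon as $\lambda\ge CK^{1+(2-p)\gamma/\alpha}$. This is ensured by \eqref{l0} with large $C_*$ and
$$
\kappa=\max\Big\{1,\ \frac m{m+2-p}\Big(1+\frac{(2-p)\gamma}\alpha\Big)\Big\}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Define
$$
\Phi(\lambda)=\int_{\{|Du|>\lambda\}}|Du|^pdz,\qquad\Phi_F(\lambda)=\int_{\{|F|>\lambda\}}|F|^pdz .
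$$
Since $2\cdot4^{-p}\le\frac12$, Lemma \ref{cover}(b) implies
$$
\frac12\lambda^p|Q^i|\le\int_{Q^i\cap\{|Du|>\lambda/4\}}|Du|^pdz+\delta^{-p}\int_{Q^i\cap\{|F|>\delta\lambda/4\}}|F|^pdz .
$$
For good indices we combine this with Proposition \ref{good}. For bad indices we use the bound $\int_{5Q^i}|Du|^pdz\le5^{n+2}\lambda^p|Q^i|$ and Proposition \ref{bad}. Summing over $i$, we obtain for $\lambda\ge\lambda_0$
\begin{equation}\label{level}
\Phi(M\lambda)\le C_0\,\eps\,\Phi(\lambda/4)+C\,\Phi_F(\delta\lambda/4)+C\lambda^{p-\theta\nu}.
\end{equation}
Here $C_0$ depends only on $n$, and the last term is present only if $p>2$.

For $k>0$ let $I(k)=\int_0^k\lambda^{q-p-1}\Phi(\lambda)\,d\lambda$. By \eqref{energy}, $I(k)\le Ck^{q-p}\|F\|_{L^p}^p<\infty$. We multiply \eqref{level} by $M^{q-p}\lambda^{q-p-1}$ and integrate over $(\lambda_0,k)$. Since $\theta\nu>q$ when $p>2$, this gives
$$
I(Mk)\le I(M\lambda_0)+C_0\,\eps\,(4M)^{q-p}I(k/4)+C\|F\|_{L^q}^q+C .
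$$
We now fix $\eps$ by $C_0\eps(4M)^{q-p}=\frac12$. Since $I(k/4)\le I(Mk)$, the second term on the right can be absorbed. Letting $k\to\infty$, we find
$$
\int|Du|^qdz=(q-p)\lim_{k\to\infty}I(k)\le C\big(\lambda_0^{q-p}\|F\|_{L^p}^p+\|F\|_{L^q}^q+1\big).
$$
By \eqref{l0} and $\kappa\ge1$, this implies \eqref{main}.
\end{proof}

\section{Sharpness of the threshold}

In this section we prove Theorem \ref{thm2}. Thus $N=1$, $\A(\xi)=|\xi|^{p-2}\xi$ and $\Delta_pv=\di\A(Dv)$. Fix a smooth bounded convex domain $\Om$ with
$$
(-1,1)^{n-1}\times(0,2)\subset\Om\subset\{x_n>0\},
$$
and let $\Om_t=\Om+h(t)e_n$. For every $\delta$, the slices are $(\delta,R_0)$-Reifenberg flat with a suitable $R_0$.

Our functions $h$ will be Lipschitz on $[0,T']$ for each $T'<T$. So Proposition \ref{exist} applies on $(0,T')$ with exponent $1$ in \eqref{motion}. Since \eqref{energy} is uniform in $T'$, the problem \eqref{P} has a unique weak solution $u$ on $(0,T)$.

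\begin{lem}\label{cp}
Let $0\le t_1<t_2<T$, and let $v$ be a Lipschitz function on $\R^n\times(-\infty,t_2)$ which vanishes outside $E$. Suppose that $v\le u$ for $t<t_1$, and that $v_t-\Delta_pv\le\di f$ in $E\cap\{t_1<t<t_2\}$. Then $v\le u$ for $t<t_2$.
\end{lem}

\begin{proof}
Let $\Psi$ be a convex function as in Lemma \ref{chain} which vanishes on $[0,\infty)$ and is positive on $(-\infty,0)$. The bounded function $v_t$ is the divergence of a bounded field, so Lemma \ref{chain} applies to $u-v$. Hence $H(t)=\int\Psi(u-v)\,dx$ has an absolutely continuous representative, which vanishes for $t\le t_1$. Testing the inequality for $v$ with $-\Psi'(u-v)\ge0$, we get
$$
H'(t)\le-\int\Psi''(u-v)\langle\A(Du)-\A(Dv),Du-Dv\rangle\,dx\le0
$$
for a.e.\ $t\in(t_1,t_2)$. Therefore $H=0$.
\end{proof}

The basic construction uses $F$ to create a bump near the flat face of $\Om$. The face then sweeps quickly through the bump. We first describe one such cycle in rescaled variables.

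Fix a nonnegative function $\eta\in C_c^\infty((0,1)^n)$ with $\eta\not\equiv0$, and let $0<\sigma\le\frac12$. A \emph{unit cycle} occupies the time interval $(0,2)$. For $0<t<1$ we set $h=0$ and
\begin{equation}\label{force}
w=t\eta(x),\qquad f=-\A(Dw)-e_n\int_{x_n}^\infty\eta(x',s)\,ds\quad(x_n>0).
\end{equation}
Then $w_t-\Delta_pw=\di f$ in $\{x_n>0\}$. The corresponding field $F$ is bounded and supported in $[0,1]^n$. For $1<t<2$ we set $F=0$. The function $h$ increases linearly from $0$ to $1$ on $[1,1+\sigma]$, and returns linearly to $0$ on $[1+\sigma,2]$.

\begin{lem}\label{sweep}
Let $u$ be a solution in $\{x'\in(0,1)^{n-1},\ h(t)<x_n<2\}$ during a unit cycle, with zero boundary values on $\{x_n=h(t)\}$ and extended by zero below. Suppose that $u\ge w$ for $0<t<1$. Let $P=(0,1)^{n-1}\times(0,2)\times(1,1+\sigma)$. Then, for all sufficiently small $\sigma$,
$$
X:=\int_P|Du|^qdz\ge c\,\sigma^{-\frac{q-p}{p-1}},
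$$
where $c>0$ depends only on $n,p,q,\eta$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty((0,1)^n)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\eta$. Take a smooth nondecreasing function $\psi$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Put
$$
\eps=\sigma^{1/(p-1)},\qquad\phi(x,t)=\chi(x)\,\psi\Big(\frac{x_n-h(t)}\eps\Big),\qquad S=P\cap\{0<x_n-h(t)<2\eps\}.
$$
For small $\sigma$ we have $\phi=\chi$ for $t\le1$. Also $\phi(\cdot,1+\sigma)=0$. The function $t\mapsto\int u\phi\,dx$ is absolutely continuous, and the equation gives
$$
\int\eta\,dx\le\int(u\phi)(x,1)\,dx=\int_P\big(-u\phi_t+\langle\A(Du),D\phi\rangle\big)dz .
$$
On $P$ we have $|\phi_t|\le C(\eps\sigma)^{-1}\mathbf 1_S$ and $|D\phi|\le C\eps^{-1}\mathbf 1_S+C$. Integration along vertical segments gives $\int_S|u|\,dz\le2\eps\int_S|Du|\,dz$. Hence
$$
c\le\frac1\sigma\int_S|Du|\,dz+\frac1\eps\int_S|Du|^{p-1}dz+\int_P|Du|^{p-1}dz .
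$$
We have $|S|=2\eps\sigma$ and $|P|=2\sigma$. Put $Y=\sigma^{(q-p)/(p-1)}X$. By H\"older's inequality and the choice of $\eps$, the first term on the right is at most $CY^{1/q}$, and the other two are at most $CY^{(p-1)/q}$. Thus $Y\ge c$.
\end{proof}

Given $\ell\in(0,1]$ and $\lambda>0$, we rescale the unit cycle. Lengths are multiplied by $\ell$, times by $\tau=\lambda^{2-p}\ell^2$, the bump $w$ by $\lambda\ell$, and $F$ by $\lambda$. This preserves the equation. We choose
$$
\sigma=\ell^{1/\beta}/\tau .
$$
Provided $\sigma\le\frac12$, on the rescaled cycle we have
\begin{equation}\label{holder}
|h(t)-h(s)|\le\min\{\ell,\ \ell^{1-1/\beta}|t-s|\}\le|t-s|^\beta .
\end{equation}
Several horizontal translates of the bump may be used in the same cycle, as long as their cubes are disjoint. The sum of these bumps solves the equation with the sum of the fields $f$.

Let $\mu=\lambda^q\ell^n\tau$. Each bump in each cycle contributes at most $C\mu$ to $\int|F|^qdz$. If $u$ lies above the bump and $\sigma$ is small, then by Lemma \ref{sweep} it contributes at least $c\mu\sigma^{-(q-p)/(p-1)}$ to $\int|Du|^qdz$. The rescaled sets $P$ which belong to different bumps or cycles are disjoint.

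\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Case 1: $p\ge2$, or $p<2$ and $q\le n+p$.} Let $T=1$. For each $k\ge1$ we place cycles with a small parameter $\ell=\ell_k$, where $1/\ell\in\mathbb N$, in the interval $I_k=(1-2^{1-k},1-2^{-k})$. Outside the cycles, $h$ and $F$ vanish.
\begin{itemize}
\item If $p\ge2$, let $\lambda=\ell^{-1/q}$. We use $\lfloor2^{-k-1}/\tau\rfloor$ consecutive cycles. Each has $\ell^{1-n}$ bumps, placed side by side over $(0,1)^{n-1}$.
\item If $p<2$ and $q\le n+p$, define $\lambda$ by $\lambda^{q+2-p}\ell^{n+2}=2^{-k}$. We use one cycle with one bump.
\end{itemize}
In both cases \eqref{beta} gives $\tau=c_k\ell^{1/\beta_*}$, with $c_k>0$ independent of $\ell$. Hence $\sigma=c_k^{-1}\ell^{1/\beta-1/\beta_*}$. Since $\beta<\beta_*$, both $\tau$ and $\sigma$ tend to zero with $\ell$. We choose $\ell_k$ so small that $\tau\le2^{-k-2}$, that Lemma \ref{sweep} applies, and that $\sigma^{-(q-p)/(p-1)}\ge2^k$.

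The sum of $\mu$ over all bumps and cycles in $I_k$ then lies between $2^{-k-2}$ and $2^{-k}$. Therefore $F\in L^q(E)$. The function $h$ is nonnegative and vanishes at both ends of each cycle. So \eqref{holder} gives $|h(t)-h(s)|\le|t-s|^\beta$ on all of $[0,1]$.

We now go through the cycles in order and apply Lemma \ref{cp}. In the first half of a cycle we take for $v$ the sum of its bumps, extended by zero to earlier times. At all other times we take $v=0$. By induction, $u\ge0$, and $u$ lies above every bump during the first half of its cycle. Consequently
$$
\int_E|Du|^qdz\ge c\sum_{k\ge1}2^{-k}\,2^k=\infty .
$$

\textbf{Case 2: $p<2$ and $q>n+p$.} Here $\beta<\beta_*=1/p$. We use the mechanism by which the last point of a domain shrinking like $(T-t)^\beta$ is irregular; see Bj\"orn, Bj\"orn and Gianazza \cite{BBG}. An example for a larger H\"older exponent also serves for a smaller one. So we may assume that $\beta$ is close enough to $1/p$ to have $\beta(q-n)\ge1$.

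Let $W(y)=(1-|y|^{p'})_+^{(p+1)/(p-1)}$. Then $\A(DW)=-c(1-|y|^{p'})_+^2\,y$, and
$$
\Delta_pW=c(1-|y|^{p'})_+\big(2p'|y|^{p'}-n(1-|y|^{p'})\big).
$$
This function is bounded, and it is nonnegative near $\{|y|=1\}$. Hence $\Delta_pW\ge-C_1W$ in $\R^n$, with $C_1=C_1(n,p)$.

Let $T=2$. For $1\le t<2$ put $\ell(t)=(2-t)^\beta$, $h=1-\ell$, $F=0$, and
$$
v(x,t)=\psi(t)\,W\Big(\frac{x-e_n}{\ell(t)}\Big),\qquad\psi(t)^{2-p}=1+(2-p)C_1\int_t^2\ell(s)^{-p}ds .
$$
The integral is finite because $\beta p<1$. We have $\psi\ge1$ and $\psi'=-C_1\psi^{p-1}\ell^{-p}$. Since $\ell$ decreases and $W$ is radially nonincreasing,
$$
v_t\le\psi'W=-C_1\psi^{p-1}\ell^{-p}W\le\Delta_pv .
$$
Moreover $v(\cdot,t)$ vanishes outside $B_{\ell(t)}(e_n)\subset\Om_t$.

For $0<t<1$ put $h=0$ and $v=t\,v(\cdot,1)$, and define $f$ by \eqref{force} with $\eta=v(\cdot,1)$. Then $F$ is bounded and $h\in C^{0,\beta}([0,2])$. Lemma \ref{cp} gives $u\ge v$.

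Thus for $1<t<2$ we have $u\ge c$ on $B_{\ell(t)/2}(e_n)$, while $u=0$ on $\{x_n<1-\ell(t)\}$. Integrating along vertical segments, we find $\int|Du(x,t)|^qdx\ge c\,\ell(t)^{n-q}$. Therefore
$$
\int_E|Du|^qdz\ge c\int_1^2(2-t)^{-\beta(q-n)}dt=\infty .\qedhere
$$
\end{proof}

\begin{rem}\label{rem-end}
The proofs give the following information when $\beta=\beta_*$.

(a) Let $p>2$. Keep the other hypotheses of Theorem \ref{thm1}, and assume that \eqref{strip} holds with $\theta=1$, as it does for uniformly Lipschitz slices. Then \eqref{weakbeta} holds, and so does \eqref{level} with $\theta\nu=q$. We multiply \eqref{level} by $(M\lambda)^{q-p}$, take the supremum over $\lambda_0\le\lambda\le k$, and absorb as before. This shows that $\lambda^{q-p}\Phi(\lambda)$ is bounded. Hence $F\in L^q(E)$ implies $Du\in L^{q,\infty}(E)$.

(b) Let $p=2$ and $\beta=\frac12$. If $400L\le\delta$, then all indices are good by \eqref{omega}, and \eqref{main} holds. For large $L$ and $q>n+2$, however, \eqref{CZ} fails for the heat equation. To see this, repeat Case 2 above with
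$$
T=1+L^{-2},\qquad\ell(t)=L\sqrt{T-t},\qquad\psi(t)=(T-t)^{C_1/L^2}.
$$
It gives $\int_E|Du|^qdz\ge c\int_1^T\psi^q\ell^{n-q}dt$, which is infinite when $qC_1/L^2\le(q-n-2)/2$.
\end{rem}

\end{document}
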